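\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\NNef}{NNef}
\DeclareMathOperator{\Nklt}{Nklt}
\DeclareMathOperator{\Bad}{Bad}

\begin{document}
\title[Minimal models for arbitrary pairs]{On the existence of minimal models\\ for pairs with arbitrary singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a pair with arbitrary singularities has a minimal model whenever it is log canonical along its non-nef locus, provided that smooth varieties have minimal models. Combined with recent existence results, this answers a question of Hashizume.
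\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Lazi\'c and Tsakanikas \cite[Theorem A]{LT} derived the existence of minimal models for log canonical pairs from the case of smooth varieties. The purpose of this paper is to show that the singularities matter only along the non-nef locus. Here is the main result.

\begin{thmA}\label{A}
Suppose that smooth varieties of dimension $n$ have minimal models.

Let $(X/Z,\Delta)$ be a pseudoeffective pair of dimension $n$, where $\Delta$ is an effective $\R$-divisor and the singularities are arbitrary. Then the following two conditions are equivalent:
\begin{enumerate}[label=(\roman*)]
\item the non-nef locus of $K_X+\Delta$ over $Z$ is disjoint from the non-log canonical locus of $(X,\Delta)$,
\item some $(K_X+\Delta)$-MMP over $Z$ is an isomorphism near the non-log canonical locus and terminates with a minimal model.
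\end{enumerate}
\end{thmA}

As in \cite{LT}, the hypothesis on smooth varieties refers to relative minimal models. Condition (i) is vacuous for log canonical pairs. Without it there may be no minimal model at all: if $L$ is a big divisor on a smooth variety $X$ with no birational Zariski decomposition, as in \cite[Chapter IV]{Nak04}, then $mL\sim_\R K_X+\Delta$ with $\Delta\geq0$ for $m\gg0$.

In fact, even the boundary is needed only near the non-nef locus.

\begin{thmA}\label{B}
Suppose that smooth varieties of dimension $n$ have minimal models.

Let $D$ be a pseudoeffective $\R$-Cartier divisor on a normal variety $X/Z$ of dimension $n$. Assume that $D|_U\sim_\R K_U+\Delta_U$, where $U\subseteq X$ is an open set containing the non-nef locus of $D$ and $(U,\Delta_U)$ is log canonical. Then there is a projective birational morphism $h\colon Y\to X$, with $Y$ $\Q$-factorial klt, such that some $h^*D$-MMP over $Z$ terminates with a nef divisor. In particular, $D$ has a birational Zariski decomposition.
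\end{thmA}

The version for NQC g-pairs is Theorem \ref{gpairs}. The proof forces us to consider g-pairs which are not NQC, and it gives the following result about them.

\begin{thmA}\label{C}
Suppose that smooth varieties of dimension $n$ have minimal models.

Let $(X/Z,\Delta+M)$ be a pseudoeffective $\Q$-factorial dlt g-pair of dimension $n$, whose nef part is an arbitrary nef $\R$-divisor. If a positive real multiple of $K_X+\Delta+M$ is $\R$-linearly equivalent to a $\Q$-divisor, then every $(K_X+\Delta+M)$-MMP with scaling of an ample divisor over $Z$ terminates.
\end{thmA}

The recent preprints \cite{OAIa,OAIb} establish that a projective log canonical $\Q$-pair has a minimal model or a Mori fibre space. We use this only for the next statement.

\begin{corA}\label{D}
Theorems \ref{A}, \ref{B} and \ref{C} hold in every dimension without the hypothesis on smooth varieties.
\end{corA}

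We outline the proof. On a dlt model we have $D=K_X+\Delta+G$, where the MMP never touches $G$. By the ACC for log canonical thresholds and induction on the dimension, it is enough to find an NQC weak Zariski decomposition of $D$, up to components of $\lfloor\Delta\rfloor$. The difficulty is that $K_X+\Delta$ need not be pseudoeffective, so that the log canonical theory does not provide one. We decrease $G$ until the divisor reaches the boundary of the pseudoeffective cone. There it is trivial on the fibres of a Mori fibre space, and some component $S$ of $G$ dominates the base. The canonical bundle formula does not apply, because the fibres need not be log canonical. Instead, we treat $D$ itself as a nef part near $S$, prove special termination along $S$, and descend nefness from $S$ to the base.

\medskip

We now discuss earlier work. The implication (i)$\Rightarrow$(ii) in Theorem \ref{A} is Hashizume's question \cite[Question 1.1]{Has25}. He constructed the MMP, and he proved termination and abundance when the boundary contains an ample divisor and $K_X+\Delta$ is semiample on the non-log canonical scheme \cite[Theorem 1.2]{Has25}. He also observed that a positive answer would follow from the termination of all klt flips. For projective pairs the latter is known when $\Delta$ or $K_X+\Delta$ is big \cite{Has26a}. We do not prove it: all the termination results below concern MMPs with scaling. The extensions of \cite{LT} to NQC g-pairs \cite{TX}, the existence theorems \cite{OAIa,OAIb} and the K\"ahler results of \cite{HW} all require log canonical singularities everywhere.

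Several of our tools are adaptations of known ones. The use of the ACC is due to Birkar \cite{Bir07} and to Hacon and Moraga \cite{HM20}. Special termination goes back to Shokurov, and we follow \cite{Fuj07}. Mori fibre spaces at a pseudoeffective threshold are used in \cite{DHP13,Gon15,LT}. MMPs which are trivial on a nef divisor are studied in \cite{Bir12,BH14,Hu25}, and the last of these papers treats non-NQC g-pairs which are assumed to have a Zariski decomposition.

\section{Preliminaries}

Varieties are complex, normal and quasi-projective, and are projective over a base $Z$. Positivity properties and MMPs are relative to $Z$ unless another base is named. \emph{Until the proof of Corollary \ref{D}, we fix $n$, we suppose that smooth varieties of dimension $n$ have minimal models, and all varieties have dimension at most $n$.}

We write $\ov L$ for the pullback of an $\R$-Cartier divisor $L$ to a sufficiently high birational model, and $v(L)$ for its coefficient along a prime divisor $v$ over $X$. We call $L$ \emph{rational} if a positive real multiple of $L$ is $\R$-linearly equivalent to a $\Q$-Cartier $\Q$-divisor. The \emph{rational envelope} of a point of $\R^m$ is the smallest affine subspace defined over $\Q$ which contains it.

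\subsection{Non-nef loci and Zariski decompositions}

For $L$ pseudoeffective and $A$ ample, set
$$\sigma_v(L)=\lim_{\varepsilon\downarrow0}\inf\{v(L')\mid 0\leq L'\sim_{\R,Z}L+\varepsilon A\}\in[0,\infty].$$
The \emph{non-nef locus} $\NNef(L)$ is the union of the centres of all $v$ with $\sigma_v(L)>0$. It contains every $L$-negative curve. We use the basic properties of $\sigma_v$ freely, see \cite[Chapter III]{Nak04} and \cite[Section 2]{Has25}. In particular, $\sigma_v$ is convex and lower semicontinuous. If $X\dashrightarrow X'$ is a birational contraction of $\Q$-factorial varieties and $L'$ is the pushforward of $L$, then pushing forward effective divisors gives
\begin{equation}\label{sigma}
0\leq\sigma_v(L')\leq\sigma_v(L)+v(\ov{L'}-\ov L).
\end{equation}
The second inequality is an equality if the map is small or $L$-non-positive.

Consider an expression $\ov L=Q+N$, with $Q$ nef and $N$ effective. It is a \emph{birational Zariski decomposition} if $\sigma_v(L)=v(N)$ for all $v$. It is an \emph{NQC weak Zariski decomposition} if $Q$ is NQC, that is, a positive combination of nef Cartier divisors. Numerically trivial divisors are NQC, so this agrees with the definition in \cite{LT}. The divisors with an NQC weak Zariski decomposition form a convex cone containing all effective $\R$-Cartier divisors. Their existence is unaffected by $L$-non-positive maps \cite[Lemma 2.14]{LT}.

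\subsection{G-pairs}

We follow \cite{BZ16,HL22,LT} for g-pairs $(X,B+M)$, except that $a(v,X,B+M)$ denotes the \emph{log} discrepancy. The nef part is not assumed to be NQC unless we say so. If it is NQC, we fix an expression $M=\sum\mu_kM_k$ with $\mu_k>0$, where each $M_k$ comes from a nef Cartier divisor on a higher model. In a \emph{sub-g-pair} the divisor $B$ need not be effective. We denote by $\Bad(X,B+M)$ the complement of the largest open set on which $B\geq0$ and $(X,B+M)$ is log canonical.

Let $(X,\Delta+M)$ be $\Q$-factorial dlt and let $A$ be ample. Then $\Delta+M+A\sim_{\R,Z}\Theta$ for some klt pair $(X,\Theta)$, see \cite[Lemma 3.5]{HL22}; if the g-pair is klt, it suffices that $A$ be nef and big. By \cite{BCHM} we may therefore run an MMP with scaling of $A$, and it either terminates or its nef thresholds tend to $0$. It terminates if the g-pair is not pseudoeffective, and also if it is klt and $X\to Z$ is birational. Moreover, a curve $C$ of minimal degree in an extremal ray satisfies $(K_X+\Delta+M)\cdot C\geq-2n$.

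The hypothesis on smooth varieties enters only through the next result, which is \cite[Lemma 2.16, Theorems E and 4.4]{LT}.

\begin{thm}\label{LT}
Every pseudoeffective NQC log canonical g-pair has an NQC weak Zariski decomposition. If it is $\Q$-factorial dlt, then each of its MMPs with scaling of an ample divisor terminates.
\end{thm}

We also need the following four results.

\begin{thm}\label{known}
Fix the dimension.
\begin{enumerate}[label=(\roman*)]
\item {\rm\cite[Theorem 1.5]{BZ16}} Let $(X,B+M)$ be an NQC log canonical g-pair, let $E\geq0$, and let $Q$ come from an NQC divisor, with $E+Q$ being $\R$-Cartier. If the coefficients of $B,M,E,Q$ lie in a fixed finite set, then the log canonical thresholds of $E+Q$ with respect to $(X,B+M)$ satisfy the ACC.
\item {\rm\cite[\S3.2]{Che}} Every vector $(b_l,\mu_k)$ of positive numbers has a neighbourhood in its rational envelope with the following property. If any $\Q$-factorial NQC g-pair $(X,\sum b_lB_l+\sum\mu_kM_k)$ is log canonical, where the $B_l$ are effective Weil divisors, then it remains so when the coefficients vary in that neighbourhood.
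\item {\rm\cite{CHLX,Has26b}} If $(X,B+M)$ is a klt g-pair and $f\colon X\to Y$ is a fibration with $K_X+B+M\sim_{\R,Y}0$, then $K_X+B+M\sim_\R f^*(K_Y+B_Y+M_Y)$ for a klt g-pair $(Y,B_Y+M_Y)$.
\item {\rm\cite{Bir21}} For each $\varepsilon>0$, the $\varepsilon$-log canonical Fano varieties form a bounded family.
\end{enumerate}
\end{thm}

\subsection{Programs}

The following notion is stable under the operations in our induction.

\begin{dfn}
Let $D$ be an $\R$-Cartier divisor on $X=X_0$. A \emph{$D$-program} is an infinite sequence of birational morphisms $X_i\to T_i\leftarrow X_{i+1}$ over $Z$, in which the first is not an isomorphism and the second is small. Denoting pushforwards to $X_i$ by the index $i$, we require that:
\begin{enumerate}[label=(\alph*)]
\item $-D_i$ and $D_{i+1}$ are ample over $T_i$,
\item there are an $\R$-Cartier divisor $H$ on $X$ and a non-increasing sequence of positive numbers $\lambda_i\to0$ such that $D_i+\lambda_iH_i$ is the pullback of a nef divisor on $T_i$.
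\end{enumerate}
The program \emph{avoids} a closed set $\Sigma\subseteq X$ if all its steps are isomorphisms near $\Sigma$. It is \emph{$P$-trivial} if each $P_i$ is a pullback from $T_i$. It is \emph{admissible} if
$$D\sim_\R K_X+B+M+P,$$
where $(X,B+M)$ is an NQC sub-g-pair, $P$ is nef on $X$, the program is $P$-trivial and avoids $\Bad(X,B+M)$, and either $P=0$ or $D$ is rational.
\end{dfn}

\begin{rem}\label{basic}
Set $F_i=\ov{D_i}-\ov{D_{i+1}}$. By the Negativity lemma, $F_i\geq0$, and its support is the whole preimage of the locus over which $X_i\to T_i$ is not an isomorphism. The divisor $\ov{D+\lambda_iH}$ is the sum of a nef divisor and of $\sum_{j<i}(1-\lambda_i/\lambda_j)F_j$. Hence $D$ is pseudoeffective, and $\sigma_v(D)>0$ implies $v(F_i)>0$ for some $i$. In particular, $\NNef(D)$ is disjoint from each avoided set, and each divisor in $\NNef(D)$ is eventually contracted.
\end{rem}

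\begin{lem}\label{lift}
Let $(X,B+M)$ be an NQC sub-g-pair and set $\Sigma=\Bad(X,B+M)$.
\begin{enumerate}[label=(\roman*)]
\item There is a birational morphism $h\colon Y\to X$ with
$$h^*(K_X+B+M)=K_Y+\Delta+M_Y+G,$$
where $(Y,\Delta+M_Y)$ is $\Q$-factorial dlt, $K_Y+\Delta+M_Y$ is nef over $X$, and $\Supp G\subseteq\lfloor\Delta\rfloor\cap h^{-1}(\Sigma)$.
\item An admissible $D$-program with these data lifts to an admissible $h^*D$-program which is a $(K_Y+\Delta+M_Y)$-MMP avoiding $\Supp G$. If the lifted program eventually avoids the transform of $\lfloor\Delta\rfloor$, then the original one eventually avoids $\Nklt(X_i,B_i+M_i)$.
\end{enumerate}
\end{lem}

\begin{proof}
On a log resolution, start from the crepant sub-boundary. Replace by $1$ the coefficients of exceptional divisors and all coefficients outside $[0,1]$, and run a terminating MMP over $X$ by Theorem \ref{LT}. Over $X\setminus\Sigma$ the resulting divisor $-G$ is effective, exceptional and relatively nef, hence zero. This proves (i).

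For (ii), run a terminating $(K_Y+\Delta+M_Y)$-MMP over $T_0$. Nothing happens over the locus where $X\to T_0$ is an isomorphism, and that locus contains the image of $G$. So this is an $h^*D$-MMP, and it ends with a model $Y'$ on which $h^*D$ becomes nef over $T_0$. Since $X_1$ is the ample model, there is a crepant morphism $Y'\to X_1$ with the properties in (i), and we continue. The last claim follows from the description of $\Supp F_i$ in Remark \ref{basic}.
\end{proof}

\subsection{MMPs which are trivial on a nef divisor}

The next lemma is a variant of well-known consequences of the boundedness of extremal rays, cf.\ \cite{BH14,Hu25}.

\begin{lem}\label{gap}
Let $(X,\Delta+M)$ be a $\Q$-factorial dlt g-pair. Let $P=\sum\alpha_kP_k$ be nef, where the $P_k$ are $\Q$-divisors and the $\alpha_k>0$ are linearly independent over $\Q$. Assume that
$$K_X+\Delta+M+P_k=c_k(K_X+\Delta^k+M^k+P)$$
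for some $c_k\in(0,2]$ and dlt g-pairs $(X,\Delta^k+M^k)$. Let $\mu$ be large in terms of $n$, the $\alpha_k$ and the Cartier indices of the $P_k$. Then on each model of a $(K_X+\Delta+M+\mu P)$-MMP, every negative extremal ray is trivial for all $P_k$.
\end{lem}

\begin{proof}
Let $C$ have minimal degree in a negative ray on $X$. Then $-2n\leq(K_X+\Delta+M)\cdot C<0$, so $0\leq P\cdot C<2n/\mu$. The displayed equality gives $P_k\cdot C\geq-4n$. These numbers have bounded denominators, so the positive values of $\sum\alpha_kP_k\cdot C$ are bounded away from $0$. Thus $P\cdot C=0$, and $P_k\cdot C=0$ by linear independence. The corresponding step preserves the nefness of $P$ and the indices of the $P_k$. It is negative for all the given dlt g-pairs, so the argument repeats.
\end{proof}

\begin{rem}\label{simplex}
A point of $\R^m$ lies in the interior of arbitrarily small rational simplices spanning its rational envelope, and its barycentric coordinates are then linearly independent over $\Q$. Hence Lemma \ref{gap} applies, with $c_k=1$, if $(X,\Delta+M)$ is klt, $M$ is the sum of an NQC part $\sum\mu_kM_k$ and another nef part, and $P-K_X$ is a real combination of the $M_k$ and of the components of $\Delta$.
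\end{rem}

\subsection{Mori curves}

Let $X\dashrightarrow X'$ be a birational contraction of $\Q$-factorial varieties and let $X'\to Y$ be a klt Mori fibre space. A \emph{Mori curve} is a curve $C$ which lies in the smooth locus of $X'$ and is contracted over $Y$. For a divisor $L$ on $X$ we set $L\cdot C=L_{X'}\cdot C$. This is an integer if $L$ is integral, and it is non-negative if $L$ is pseudoeffective.

\begin{lem}\label{mori}
For each $\varepsilon>0$ there is a constant $b$ with the following property. Let $L$ be a divisor on a $\Q$-factorial variety $X$ which is not pseudoeffective. Assume that on some small $\Q$-factorial modification of $X$ it is the log canonical divisor of an $\varepsilon$-log canonical g-pair. Then there is a Mori curve $C$ with $L\cdot C<0$ and $0<-K_X\cdot C\leq b$.
\end{lem}

\begin{proof}
An MMP for the g-pair ends with a Mori fibre space whose general fibre is an $\varepsilon$-log canonical Fano variety. By Theorem \ref{known}(iv), we may take for $C$ a general complete intersection curve of bounded degree in that fibre.
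\end{proof}

\section{On special termination}

We will prove the following statement by induction on $d\leq n$.

\medskip
\noindent$(\mathrm T_d)$\quad\emph{There are no admissible programs in dimensions at most $d$.}
\medskip

This section collects its consequences. The first one removes the non-NQC part of a g-pair.

\begin{lem}\label{nqc}
Assume $(\mathrm T_d)$. Let $(X,B+M)$ be a log canonical g-pair of dimension at most $d$ such that $D=K_X+B+M$ is pseudoeffective and rational. Then $(1+\delta)D\sim_\R K_X+B'+M'$ for some $\delta>0$ and some NQC g-pair with $\Nklt(X,B'+M')\subseteq\Nklt(X,B+M)$.
\end{lem}

\begin{proof}
We may assume that $D/r$ is a $\Q$-divisor for some $r>0$. Take a log resolution $p\colon W\to X$ on which the nef part is a nef divisor $P$. We can write
$$K_W+\Delta+P=p^*D+F=rL,$$
where $(W,\Delta)$ is log smooth and dlt, $F\geq0$ is exceptional, and $L$ is a $\Q$-divisor. To a point $(r',\Delta')$ in the rational envelope of $(r,\Delta)$ we attach $P'=r'L-K_W-\Delta'$. The vertices $(r_k,\Delta_k)$ of a small simplex as in Remark \ref{simplex} give $P=\sum\alpha_kP_k$. With $c_k=r_k/r$ we have
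$$K_W+\Delta''+P_k=c_k\big(K_W+\Delta+(\Delta''-\Delta_k)/c_k+P\big).$$
So Lemma \ref{gap} applies uniformly to all $(W,\Delta'')$ with $\Delta''$ near $\Delta$ in its rational envelope.

For a small rational $e>0$, choose a rational point $(r',\Delta')$ of the envelope within distance $e^2$ of $(r,\Delta)$. Set $\delta=(r'+e)/r-1>0$ and $\Delta''=\Delta+(\Delta-\Delta')/\delta$. Then
$$D_e:=P'+eL=\delta(K_W+\Delta'')+(1+\delta)P$$
is a $\Q$-divisor. In any $D_e$-MMP, each negative ray is trivial for $P$ and $P'$, hence is $L$-negative. Fix one value $e_0$ and run a $D_{e_0}$-MMP with scaling of an ample divisor. It cannot end with a Mori fibre space, since $L$ is pseudoeffective. If it were infinite, it would be an admissible program. So it ends with a minimal model $W'$. For every small $e$, the same steps form a $D_e$-MMP. Moreover, $D_e$ is nef on $W'$, because a negative ray would be trivial for all $P_k$ and $L$-negative, hence $D_{e_0}$-negative.

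Let $Q_e$ be the pullback of this nef $\Q$-divisor to a fixed common log resolution, and set $N=\ov L-\ov{L_{W'}}\geq0$. Then
$$(1+\delta)\ov D=\ov{K_W+\Delta'}+eN-(1+\delta)\ov F+Q_e.$$
This defines an NQC g-pair on $X$ with nef part $Q_e$. As $e\to0$, its crepant sub-boundary converges to that of $(X,B+M)$, with support in a fixed simple normal crossings divisor. The lemma follows.
\end{proof}

We recall a standard bound on local indices.

\begin{lem}\label{index}
Let $(X,\Gamma)$ be a $\Q$-factorial dlt pair with $\Gamma$ reduced, let $S$ be a log canonical centre with different $\Gamma_S$, and let $v$ be a prime divisor on $S$. If a Weil divisor on $X$ has Cartier index $m$ at the generic point $\eta$ of $v$, then $a(v,S,\Gamma_S)\leq1/m$.
\end{lem}

\begin{proof}
The index one cover near $\eta$ has degree $m$ and is \'etale over the smooth locus. It has a single point over $\eta$, with the same residue field. The pulled back pair is dlt, so the preimage of $S$ is normal \cite[Theorem 4.16]{Kol13}, and it has ramification index $m$ over $v$. The log discrepancy upstairs is therefore $m\cdot a(v,S,\Gamma_S)$. It is at most $1$, since differents are effective.
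\end{proof}

In case (b) of the next lemma, the divisor $\Lambda$ plays the role of a nef part, although it is nef only near $\lfloor\Delta\rfloor$.

\begin{lem}\label{special}
Assume $(\mathrm T_{d-1})$. Let $(X,\Delta+M)$ be a dlt g-pair of dimension $d$, let $D\sim_\R K_X+\Delta+M+\Lambda$, and consider a $D$-program with all $X_i$ being $\Q$-factorial. Suppose that one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $\Lambda=G+P$ with $\Supp G\subseteq\lfloor\Delta\rfloor$, the program avoids $\Supp G$, and it is admissible with the data $(X,\Delta+G+M)$ and $P$;
\item $D$ is rational, $\Lambda$ is pseudoeffective, $\NNef(\Lambda)\cap\lfloor\Delta\rfloor=\emptyset$, and $a(v,X_i,\Delta_i+M_i)>0$ for all $i$ whenever $\sigma_v(\Lambda)>0$.
\end{enumerate}
Then the program eventually avoids $\lfloor\Delta_i\rfloor$.
\end{lem}

\begin{proof}
\emph{Step 1.} We have
$$a(v,X_i,\Delta_i+M_i)=a(v,X,\Delta+M)+v(\ov D-\ov{D_i})+v(\ov{\Lambda_i}-\ov\Lambda).$$
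The last term vanishes in case (a), and it is at least $-\sigma_v(\Lambda)$ in case (b) by \eqref{sigma}. Thus $(X_i,\Delta_i+M_i)$ is log canonical. Each of its log canonical places is also one on $X$, and satisfies $v(F_j)=0$ for $j<i$. By Remark \ref{basic}, the map $X\dashrightarrow X_i$ is an isomorphism at the generic point of its centre. So the g-pair is dlt, and for $i\gg0$ no log canonical centre lies in an exceptional locus.

By induction on the dimension of the centre, it suffices to treat a centre $S\subseteq X$ whose generic point survives on every $X_i$, assuming that all centres of smaller dimension are avoided for $i\geq i_0$. In case (a) we may assume $S\not\subseteq\Supp G$.

\medskip

\emph{Step 2.} Let $S_i\subseteq X_i$ be the transform of $S$. Iterated adjunction \cite{BZ16,HL22} gives dlt g-pairs $(S_i,\Delta_{S_i}+M_{S_i})$ with a common nef part. In case (a), set $B_i=\Delta_{S_i}+G_i|_{S_i}$. In case (b), the divisor $\Lambda|_S$ is nef, and we add it to the nef part. We then let $B_i$ be the sum of $\Delta_{S_i}$ and of the pushforward to $S_i$ of $\ov{\Lambda_i|_{S_i}}-\ov{\Lambda|_S}$. This last divisor is effective, because the negative components of $\ov{\Lambda_i}-\ov\Lambda$ lie over $\NNef(\Lambda)$, which is disjoint from $S$.

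Let $a_i$ be the log discrepancy function of the resulting sub-g-pair on $S_i$. Then $a_{i+1}(v)-a_i(v)$ is the coefficient of $v$ in the restriction of $F_i$. So it is non-negative, and it is positive exactly when the centre of $v$ lies in the exceptional locus of the $i$-th step. As in Step 1, outside the smaller log canonical centres we obtain klt g-pairs.

\medskip

\emph{Step 3.} We claim that for $i\gg0$ no prime divisor $v\subseteq S_{i+1}$ lies in the exceptional locus of the $i$-th step, by which we mean the preimage of the locus where $X_i\to T_i$ is not an isomorphism. For $i\geq i_0$, such a $v$ satisfies
$$0<a_{i_0}(v)\leq a_i(v)<a_{i+1}(v)\leq1,$$
and its centre is disjoint from the smaller log canonical centres. There are finitely many such $v$. It remains to see that for a fixed $v$, the numbers $a_i(v)$ for which $v$ is a divisor on $S_i$ form a finite set.

By Lemma \ref{index} there is an integer $m$, independent of $i$, such that $m$ times any Weil divisor on $X_i$ is Cartier at the generic point of $v$. In case (a) with $P=0$, the number $1-a_i(v)\leq1$ is therefore a combination of $1$ and of the coefficients of $\Delta$ and $M$, with weights in $\frac1m\Z_{\geq0}$. In the remaining cases we may assume that $D$ is a real multiple of an integral divisor not containing $S$. Then $a_i(v)=a_0(v)+v(D|_S)-v(D_i|_{S_i})$ lies in a fixed discrete set. In both situations there are finitely many values, and the claim follows.

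\medskip

\emph{Step 4.} Suppose that infinitely many steps meet $S_i$, and let $T_i'$ be the normalisation of the image of $S_i$ in $T_i$. By Steps 2 and 3, for $i\gg0$ these steps give a program $S_i\to T_i'\leftarrow S_{i+1}$ for the restriction of $D$, with scaling of the restriction of $H$. It avoids the smaller log canonical centres. In case (a) it is admissible. In case (b) its divisor is pseudoeffective by Remark \ref{basic}, and Lemma \ref{nqc} makes it admissible after rescaling. This contradicts $(\mathrm T_{d-1})$.
\end{proof}

We can now adapt the argument of \cite{Bir07,HM20}.

\begin{lem}\label{acc}
Assume $(\mathrm T_{d-1})$. Consider an admissible $D$-program in dimension $d$, with data $(X,B+M)$ and $P$, which avoids a closed set $\Sigma\supseteq\Bad(X,B+M)$. Let $\beta\geq0$, and let $L$ be an $\R$-Cartier divisor which equals $D-\beta P$ outside $\Sigma$. Then $L$ has no NQC weak Zariski decomposition.
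\end{lem}

\begin{proof}
Otherwise, write $L=Q+E$, where $Q$ and $E$ are the pushforwards of the two parts of such a decomposition. Let $t$ be the log canonical threshold of $E+Q$ with respect to $(X,B+M)$ on $X\setminus\Sigma$. If $t$ were infinite, then $\ov L$ would equal the nef part over $X\setminus\Sigma$. This is impossible, since the curves contracted by $X\to T_0$ are $L$-negative and disjoint from $\Sigma$. Now
$$(1+t)D\sim_\R K_X+\big(B+tE+t(D-\beta P-L)\big)+(M+tQ)+(1+t\beta)P$$
provides new admissible data, whose bad locus lies in $\Sigma$. By Lemmas \ref{lift} and \ref{special}(a), from some $X_i$ onwards the program avoids the corresponding non-klt locus. Add that locus to $\Sigma$ and replace $X$ by $X_i$. The threshold then strictly increases. Repeating this contradicts Theorem \ref{known}(i).
\end{proof}

The next lemma is close to \cite[Corollary 1.5]{Has25}, but $G$ need not be effective. The choice of $A$ is taken from \cite[Section 6]{HH20}.

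\begin{lem}\label{run}
Assume $(\mathrm T_{d-1})$. Let $(X,\Delta+M)$ be a $\Q$-factorial dlt g-pair of dimension $d$. Let $D=K_X+\Delta+M+G$ be pseudoeffective, and let $\Sigma\supseteq\Supp G$ be a closed set disjoint from $\NNef(D)$. Then there is a $D$-MMP with scaling of some ample divisor $A$ which avoids $\Sigma$ and is a $(K_X+\Delta+M)$-MMP. It either ends with a nef divisor or is a $D$-program.
\end{lem}

\begin{proof}
Choose $A$ whose coordinates in a rational basis of $N^1(X/Z)_\R$ are linearly independent over the field generated by the coordinates of $D$.

A $D$-negative extremal ray is a limit of rays spanned by $D$-negative curves. These curves lie in $\NNef(D)$. Hence the ray is $G$-trivial and $(K_X+\Delta+M)$-negative, and its locus is disjoint from $\Sigma$. By \eqref{sigma} the hypotheses persist after the corresponding step. Let $\lambda>0$ be the nef threshold at some stage. Each $(D+\frac\lambda2A)$-negative ray is then $D$-negative, and so it is negative for a klt pair with big boundary $\Theta\sim_{\R,Z}\Delta+M+\frac\lambda2A$. There are finitely many such rays, so one of them is $(D+\lambda A)$-trivial. Thus the MMP with scaling exists.

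Suppose that it is infinite, with thresholds $\lambda_i\to\lambda$. If the $i$-th step is a flip and $\lambda_i=\lambda_{i+1}$, take a flipped curve $C$ and a curve $C'$ contracted at the next step. The non-zero effective cycle $(D\cdot C)C'-(D\cdot C')C$ is then $A$-trivial, contrary to the choice of $A$. Hence $\lambda_i>\lambda$ for all $i$, and the MMP is a $(D+\lambda A)$-program. If $\lambda>0$, this program is admissible, because $\Delta+M+\lambda A$ is equivalent to a klt boundary. As $D+\lambda A$ is big, this contradicts Lemma \ref{acc}.
\end{proof}

Finally, we deal with Zariski decompositions whose positive part may not be NQC, following ideas from \cite{BH14} and \cite[Theorem 4.1]{Bir12}.

\begin{lem}\label{zariski}
Assume $(\mathrm T_{d-1})$. Let $(X,\Delta+M)$ be a $\Q$-factorial NQC klt g-pair of dimension $d$, and let $D=K_X+\Delta+M+G$ with $\Supp G\subseteq\Supp\Delta$. If $D$ has a birational Zariski decomposition, then no $D$-program consisting of flips of $\Q$-factorial varieties avoids $\Supp G$.
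\end{lem}

\begin{proof}
Suppose that there is such a program.

\medskip

\emph{Step 1.} We construct a small modification $X'$ of $X$ on which $D$ is nef. Write the decomposition as $p^*D=Q+N$ on a log resolution $p\colon W\to X$. By Remark \ref{basic}, $N$ is exceptional and $p(N)$ is disjoint from $\Supp G$. Write
$$K_W+\Delta_W+M_W=p^*(K_X+\Delta+M)+F,$$
where the g-pair on $W$ is klt, $F\geq0$ is exceptional, and both $F$ and $\Delta_W$ contain all exceptional divisors. By Remark \ref{simplex}, for $\mu\gg0$ every $(K_W+\Delta_W+M_W+\mu Q)$-MMP is $Q$-trivial.

First run a terminating such MMP over $X$. Its result $W'\to X$ is an isomorphism outside $p(N)$, by the Negativity lemma and $\Q$-factoriality. On $W'$ we have
$$L:=K_{W'}+\Delta_{W'}+M_{W'}+\mu Q+G=(1+\mu)Q+N+F.$$
Since $L+\mu(N+F)=(1+\mu)(\ov D+F)$, subadditivity gives $\sigma_v(L)=v(N+F)$. Thus Lemma \ref{run} applies to $L$. By Remark \ref{basic}, finitely many of its steps contract exactly the components of $N+F$. This gives $X'$. The map $X\dashrightarrow X'$ is an isomorphism near $\Supp G$, and the g-pair on $X'$ is klt.

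\medskip

\emph{Step 2.} The divisor $H'=D+\lambda_0H$ is nef on $X$. For small $\eta>0$, the g-pair on $X'$ remains klt when we add $\eta H'$ to its nef part. Apply Lemma \ref{run} on $X'$ to $L'=(1+\mu')D+\eta H'$, whose non-nef locus is disjoint from $\Supp G$. For $\mu'\gg0$ this MMP is $D$-trivial by Remark \ref{simplex}. So $D$ stays nef, and for each nef threshold $\nu$ of this MMP and each $\theta\in[0,1]$ we get
$$\sigma_v\big((1-\theta)D+\theta(L'+\nu A)\big)=\theta\,\sigma_v(L'+\nu A)\quad\text{on }X'.$$
Let $\nu\to0$. As $\sigma_v(L')<\infty$, there is $\lambda_*>0$ such that all the functions $\lambda\mapsto\sigma_v(D+\lambda H)$ on $X'$ are linear on $[0,\lambda_*]$.

By \eqref{sigma}, the functions $\sigma_v(D_i+\lambda H_i)$ are affine on $[0,\lambda_*]$. Choose $i$ with $\lambda_i<\lambda_{i-1}<\lambda_*$. They vanish on $[\lambda_i,\lambda_{i-1}]$, hence at $0$. So $D_i$ is nef, a contradiction.
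\end{proof}

\section{On weak Zariski decompositions}

This section contains the main construction. We begin with two ways of descending along a Mori fibre space.

\begin{lem}\label{descent}
Assume $(\mathrm T_{d-1})$. Let $X'\to Y$ be a $\Q$-factorial klt Mori fibre space of dimension $d$. Let $L$ be a pseudoeffective divisor on a $\Q$-factorial variety $X$ birational to $X'$, such that the pushforward of $\ov L$ to $X'$ is numerically trivial over $Y$.
\begin{enumerate}[label=(\roman*)]
\item Suppose that a prime divisor $S\subseteq X$ is disjoint from $\NNef(L)$, and that it is also a divisor on $X'$ which dominates $Y$. Then $L$ has a birational Zariski decomposition. Its positive part is NQC if $L$ is rational.
\item Suppose that $X\dashrightarrow X'$ is a birational contraction, and that $L$ is rational and is the log canonical divisor of a klt g-pair. Then $L$ has an NQC weak Zariski decomposition.
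\end{enumerate}
\end{lem}

\begin{proof}
Apply \cite{AK00} to a high common log resolution of $X$ and $X'$. We get a birational morphism $p\colon W\to X$ and an equidimensional toroidal fibration $g\colon W\to Y'$, where $W$ is $\Q$-factorial and $Y'\to Y$ is a resolution. In case (i), set $L_W=p^*L$. In case (ii), choose a $p$-exceptional divisor $F\geq0$ such that $L_W=p^*L+F$ is rational and is the log canonical divisor of a klt g-pair on $W$.

Then $L_W\sim_\R g^*L_{Y'}+E$, with $E$ exceptional over $X'$. On a very general fibre, $E$ is pseudoeffective and exceptional over the fibre of $X'\to Y$. Pushing forward shows that its Nakayama negative part is exceptional, and then its positive part vanishes by the Negativity lemma. So the horizontal part of $E$ is effective and lies in the negative part of $L_W$ over $Y'$.

Since $g$ is equidimensional, we may change $L_{Y'}$ so that $E\geq0$ and, over each prime divisor of $Y'$, some prime divisor of $W$ is not in $\Supp E$. The positive part of $E$ over $Y'$ is then effective, very exceptional and relatively movable. It vanishes by \cite[Lemma 3.3]{Bir12}. Hence $\sigma_v(L_W)\geq v(E)$ for all $v$, and $L_{Y'}$ is pseudoeffective. If $L_W$ is rational, the construction can be done over $\Q$ after rescaling, so $L_{Y'}$ is rational.

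In case (i) we get $p(E)\subseteq\NNef(L)$, so the strict transform $S_W$ of $S$ is disjoint from $E$. Thus $g^*L_{Y'}|_{S_W}\sim_\R p^*L|_{S_W}$ is nef. As $S_W\to Y'$ is surjective, $L_{Y'}$ is nef, which proves (i).

In case (ii), finitely many steps of an $L_W$-MMP with scaling over $Y'$ contract $E$. By Theorem \ref{known}(iii), $L_{Y'}$ is equivalent to the log canonical divisor of a klt g-pair. It has an NQC weak Zariski decomposition by Lemma \ref{nqc} and Theorem \ref{LT}. Hence so do $L_W$ and $L$.
\end{proof}

\begin{thm}\label{wzd}
Assume $(\mathrm T_{d-1})$. Let $(X,\Delta+M)$ be a $\Q$-factorial NQC dlt g-pair of dimension $d$, and let $\Gamma=\lfloor\Delta\rfloor=\sum\Gamma_j$. Let $P$ be nef, let $G=\sum g_j\Gamma_j$ with $g_j\in\R$, and suppose that
$$D=K_X+\Delta+M+P+G$$
is pseudoeffective. Assume that $\NNef(D)$ is disjoint from $\Gamma$ and contains no divisor, and that $P=0$ or $D$ is rational. Then one of the following holds:
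\begin{enumerate}[label=(\roman*)]
\item $D-\beta P+G'$ has an NQC weak Zariski decomposition for some $\beta\in[0,1]$ and some $G'$ supported on $\Gamma$,
\item $P=0$ and $D$ has a birational Zariski decomposition.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Step 1.} We set up the notation. If $P\neq0$, we change it by a principal $\R$-divisor so that $D/r$ is a $\Q$-divisor for some $r>0$, and we set $V=0$. If $P=0$, let $V$ be the space of directions of the rational envelope of the coefficients of $\Delta$ and $M$. For $u\in V$, let $\Delta_u+M_u$ be obtained by adding $u$ to these coefficients. For a real vector $x=(x_j)$ set
$$\Gamma_x=\textstyle\sum x_j\Gamma_j,\qquad L(u,x)=K_X+\Delta_u+M_u+P+\Gamma_x.$$
For $0\leq t<1$ we have
\begin{equation}\label{convex}
L(u,x)=(1-t)L(u',-y)+tD,\qquad u'=\frac u{1-t},\quad y_j=\frac{tg_j-x_j}{1-t}.
\end{equation}

Run a $D$-MMP with scaling of an ample divisor $A$ as in Lemma \ref{run}. It consists of flips and avoids $\Gamma$. For each $\lambda>0$ it provides a small modification $X_\lambda$ on which $D+\lambda A$ is nef and big. We view $P$ as a part of the nef part. For all small $u$, all $0\leq y_j\leq1$ and all $\lambda$ and $v$, we have
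\begin{equation}\label{uniform}
a(v,X_\lambda,\Delta_u-\Gamma_y+M_u+P)\geq\tfrac12\,a(v,X,\Delta-\Gamma_y+M).
\end{equation}
Indeed, for $u=0$ this holds without the factor $\frac12$, since the MMP is $L(0,-y)$-negative. By Theorem \ref{known}(ii), the g-pair attached to $2u$ on $X_\lambda$ is log canonical for all small $u$, uniformly in $\lambda$. Averaging gives \eqref{uniform}.

If $P=0$ and $L(0,0)$ is pseudoeffective, then (i) holds by Theorem \ref{LT}. We exclude this case from now on.

\medskip

\emph{Step 2.} Assume that $P\neq0$ and that $L(0,0)-\varepsilon\Gamma$ is pseudoeffective for some $0<\varepsilon<1$. Let $\gamma\in[0,1]$ be minimal such that
$$L=K_X+\Delta-\varepsilon\Gamma+M+\gamma P$$
is pseudoeffective. We show that $L$ has an NQC weak Zariski decomposition, which gives (i). By Theorem \ref{LT} we may assume $\gamma>0$.

Let $\mathcal W$ be the real span of $K_X$, of the components of $\Delta$, of the $M_k$ and of $P$. It is defined over $\Q$, since $P$ may be replaced by $D/r$ in this list. Each $L'\in\mathcal W$ near $L$ is a positive multiple of the log canonical divisor of a klt g-pair with nearby coefficients. If $L'$ is not pseudoeffective, then Lemma \ref{mori} gives a Mori curve $C$ with $L'\cdot C<0$ and with $-K_X\cdot C$ uniformly bounded. The other generators of $\mathcal W$ have non-negative degrees on $C$, so these are bounded as well. Hence such curves define only finitely many linear forms on $\mathcal W$, all rational.

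Near $L$, the pseudoeffective cone in $\mathcal W$ is thus cut out by those of the forms which vanish at $L$. There is at least one of them, by the minimality of $\gamma$. So $L$ is a convex combination of nearby pseudoeffective $\Q$-divisors which are trivial on a Mori curve. Lemma \ref{descent}(ii) applies to each of them.

\medskip

\emph{Step 3.} Assume that $D-\varepsilon(G+\frac12\Gamma)$ is not pseudoeffective for any $\varepsilon>0$. Set $L=L(0,0)-\frac12\Gamma$. For each $\theta>0$, the divisor $L+(D+\lambda A)/\theta$ is not pseudoeffective when $\lambda$ is small. By \eqref{uniform} and Lemma \ref{mori} on $X_\lambda$, there is a Mori curve $C$ with
$$-b\leq K_X\cdot C\leq L\cdot C<0\quad\text{and}\quad0\leq D\cdot C<\theta b,$$
where $b$ does not depend on $\theta$. The degrees on $C$ of the components of $\Delta$, of the $M_k$ and of $P$ are bounded. As $P=0$ or $D/r$ is a $\Q$-divisor, the number $D\cdot C$ lies in a fixed finite set. Thus $D\cdot C=0$ for small $\theta$. Since $L\cdot C<0$, some $\Gamma_j$ has positive degree on $C$. Now Lemma \ref{descent}(i) gives (i) if $P\neq0$, and (ii) if $P=0$.

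\medskip

\emph{Step 4.} We exclude the cases treated so far, and fix $0<\varepsilon<1$ such that $D-\varepsilon(G+\frac12\Gamma)$ is pseudoeffective. Define $x^s$ by
$$x^s_j=sg_j\ \text{ if }g_j>0,\qquad x^s_j=sg_j-\varepsilon/2\ \text{ if }g_j\leq0.$$
Then $L(0,x^{1-\varepsilon})$ is pseudoeffective. Let $\tau$ be the least $s$ such that $L(0,x^s)$ is pseudoeffective. By the exclusions in Steps 1 and 2 we have $0\leq\tau\leq1-\varepsilon$, and $\tau>0$ if $P=0$. We will show that $L(0,x^\tau)$ has an NQC weak Zariski decomposition, which gives (i). In this step we reduce to a rational divisor.

Fix $t_1$ slightly larger than $\tau$. For $t=t_1$ and $(u,x)$ near $(0,x^\tau)$, the numbers $y_j$ in \eqref{convex} lie in a compact subset of $(0,1)$. By \eqref{uniform}, on $X_\lambda$ the divisor
\begin{equation}\label{klt}
\frac{L(u,x)+t_1\lambda A}{1-t_1}=L(u',-y)+\frac{t_1}{1-t_1}(D+\lambda A)
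\end{equation}
belongs to an $\varepsilon_0$-log canonical g-pair, for a fixed $\varepsilon_0>0$. If $L(u,x)$ is not pseudoeffective, take $\lambda$ small and apply Lemma \ref{mori}. We get a Mori curve $C$ with $L(u,x)\cdot C<0$, with $L(u',-y)\cdot C<0$ and with $-K_X\cdot C$ bounded. As in Step 3, these curves define only finitely many affine functions of $(u,x)$. Hence there is a finite set $\mathcal C$ of Mori curves, all trivial for $L(0,x^\tau)$, such that near $(0,x^\tau)$
$$L(u,x)\text{ is pseudoeffective}\iff L(u,x)\cdot C\geq0\text{ for all }C\in\mathcal C.$$
By the minimality of $\tau$, some $C\in\mathcal C$ satisfies $G\cdot C>0$. So the set
$$J=\{j\mid g_j>0\text{ and }\Gamma_j\cdot C>0\text{ for some }C\in\mathcal C\}$$
is not empty.

If $P=0$, call $(u,x)$ rational when $\Delta_u$, $M_u$ and $x$ have rational coefficients. If $P\neq0$, call it rational when $L(u,x)/r$ is a $\Q$-divisor. The equations $L(u,x)\cdot C=0$ for $C\in\mathcal C$ define a rational affine subspace. Thus $(0,x^\tau)$ is a convex combination of arbitrarily close rational points of this subspace, and it suffices to treat one such point $(u,x)$. Set
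$$t=\max_{j\in J}x_j/g_j,$$
which is close to $\tau$. For each $j\notin J$ with $g_j>0$, we may decrease $x_j$ slightly so that $x_j\leq tg_j$ and the point remains rational. This subtracts an effective divisor and does not change the degrees on $\mathcal C$.

Now $L=L(u,x)$ is rational and pseudoeffective. If $t<0$, then $\tau=0$, $P\neq0$ and all $x_j<0$, which is the excluded case of Step 2. So $t\geq0$. Use this $t$ in \eqref{convex}. Then $0\leq y_j<1$ for all $j$, so the g-pair
\begin{equation}\label{dlt}
(X,\Delta_{u'}-\Gamma_y+M_{u'}+P)
\end{equation}
is dlt. Its reduced boundary lies in $\Gamma$ and contains a component $S$ such that $S\cdot C>0$ and $L\cdot C=0$ for some $C\in\mathcal C$.

\medskip

\emph{Step 5.} We show that we may run an $L$-MMP with scaling of $A$ which terminates or is an $L$-program. Fix $\nu>0$ and set $X^+=X_{\nu/t_1}$. By \eqref{klt}, for $\nu'$ near $\nu$ we have
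$$L+\nu'A\sim_{\R,Z}(1-t_1)(K_{X^+}+\Theta_{\nu'})\quad\text{on }X^+,$$
where the $\Theta_{\nu'}$ form a segment of klt boundaries containing a common ample divisor. Suppose that the MMP has reached a model $X^\sharp$ with nef threshold $\nu$. Since $X\dashrightarrow X^+$ is small, the Negativity lemma shows that $X^+\dashrightarrow X^\sharp$ is $(L+\nu A)$-non-positive. So $(X^\sharp,\Theta_{\nu'})$ is klt for $\nu'$ near $\nu$, and the next step exists. If the MMP were infinite with thresholds $\nu_i\to\nu>0$, the same argument would give infinitely many weak log canonical models of the pairs $(X^+,\Theta_{\nu_i})$. This contradicts \cite[Theorem E]{BCHM}.

\medskip

\emph{Step 6.} If this MMP terminates, we are done, since $L$ is rational. Otherwise, we apply Lemma \ref{special}(b) to the g-pair \eqref{dlt} and to $\Lambda=\frac t{1-t}D$. Only the condition on log discrepancies needs checking, and we may assume $t>0$. Let $X^\sharp$ be a model of the MMP with nef threshold $\nu$, and set $\lambda=\nu/t$. Then
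$$(1-t)L(u',-y)=(L+\nu A)-t(D+\lambda A).$$
On passing from $X_\lambda$ to $X^\sharp$, the pullback of $L+\nu A$ does not increase, as in Step 5. The pullback of $D+\lambda A$ does not decrease, since this divisor is nef on $X_\lambda$. So the log discrepancies of \eqref{dlt} on $X^\sharp$ are at least those on $X_\lambda$. If $\sigma_v(D)>0$, then the centre of $v$ is disjoint from $\Gamma$, and its log discrepancy is positive by \eqref{uniform}.

As $L-eS$ is not pseudoeffective for any $e>0$, the divisor $S$ is never contracted. By Lemma \ref{special} and Remark \ref{basic}, on some model $X^\sharp$ it is disjoint from $\NNef(L_{X^\sharp})$. The divisor $\ov{L_{X^\sharp}}\leq\ov L$ is pseudoeffective, so its pushforward has degree $0$ on $C$. By Lemma \ref{descent}(i), $L_{X^\sharp}$ has an NQC weak Zariski decomposition, and therefore so does $L$.
\end{proof}

\section{Proofs of the main results}

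We first complete the induction.

\begin{thm}\label{T}
There are no admissible programs in dimensions at most $n$.
\end{thm}

\begin{proof}
The statement $(\mathrm T_1)$ is trivial. Assume $(\mathrm T_{d-1})$, and consider an admissible program in dimension $d$. Apply Lemmas \ref{lift} and \ref{special}(a), and discard finitely many steps. We may then assume that $D=K_X+\Delta+M+P+G$, where $(X,\Delta+M)$ is $\Q$-factorial NQC dlt and $G$ is supported on $\Gamma=\lfloor\Delta\rfloor$, and that the program consists of flips avoiding $\Gamma$. By Remark \ref{basic}, Theorem \ref{wzd} applies. Its first alternative contradicts Lemma \ref{acc}. The second contradicts Lemma \ref{zariski}, applied to $\Delta-\frac12\Gamma$ and $G+\frac12\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Assume (i). By \cite[Corollary 1.5]{Has25} there is a $(K_X+\Delta)$-MMP with scaling of an ample divisor which avoids the non-log canonical locus and whose nef thresholds tend to $0$. If it were infinite, it would be an admissible program with $M=P=0$. So (ii) follows from Theorem \ref{T}.

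Conversely, (ii) expresses $\ov{K_X+\Delta}$ as the sum of a nef divisor and an effective divisor whose image is disjoint from the non-log canonical locus. That image contains the non-nef locus.
\end{proof}

The statement for g-pairs is as follows.

\begin{thm}\label{gpairs}
Suppose that smooth varieties of dimension $n$ have minimal models.

Let $(X/Z,B+M)$ be an NQC sub-g-pair of dimension $n$ such that $D=K_X+B+M$ is pseudoeffective. Let $\Sigma\supseteq\Bad(X,B+M)$ be a closed set disjoint from $\NNef(D)$, and let $h\colon Y\to X$ be as in Lemma \ref{lift}(i). Then some $h^*D$-MMP with scaling of an ample divisor avoids $h^{-1}(\Sigma)$ and terminates with a nef divisor.
\end{thm}

\begin{proof}
Take the MMP from Lemma \ref{run}. It is finite by Theorem \ref{T}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The equivalence on $U$ extends to $D\sim_\R K_X+B$ for an $\R$-divisor $B$ with $B|_U=\Delta_U$. Apply Theorem \ref{gpairs} with $M=0$ and $\Sigma=X\setminus U$. The resulting minimal model gives a birational Zariski decomposition by \eqref{sigma}.
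\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
An infinite MMP with scaling of an ample divisor is a program. By Theorem \ref{T} and Lemma \ref{special}(b) with $\Lambda=0$, it eventually avoids the non-klt locus. By Lemma \ref{nqc} it is then admissible after rescaling, which contradicts Theorem \ref{T}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
We verify the hypothesis on smooth varieties. Let $X/Z$ be smooth of dimension $n$, with $K_X$ pseudoeffective over $Z$. Compactify the structure morphism to a morphism $\pi\colon X^c\to Z^c$ of projective varieties, with $X^c$ smooth. Choose a klt pair $(X^c,\Theta)$ with $\Theta\sim_\Q(2n+1)\pi^*H$, where $H$ is very ample on $Z^c$. This pair has a minimal model or a Mori fibre space by \cite{OAIb}, so one of its MMPs terminates by \cite[Theorem 1.7]{HH20}. By the boundedness of extremal rays, this is a $K_{X^c}$-MMP over $Z^c$. It cannot end with a Mori fibre space, and its restriction over $Z$ gives a minimal model of $X$.
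\end{proof}

\end{document}
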